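\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Ped}{{\mathrm{Ped}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\Tl}{T_{\mathrm{lsc}}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Averaging unbounded traces on a \Cs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
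\noindent R\o rdam proved that a group with Monod's fixed-point property for cones fixes a non-zero trace whenever it acts suitably on a \Cs, unital or not. We give a short proof in which the invariant trace is written down as an average over the group. No topology or duality on the cone of traces is needed. We also determine the groups for which R\o rdam's conclusion holds: they are exactly the groups of subexponential growth.
\end{abstract}

\section{Introduction}

\noindent Let $\alpha$ be an action of a discrete group $G$ on a unital \Cs{} $\cA$. From a tracial state $\tau$ on $\cA$ and an invariant mean $\mu$ on $G$ one obtains an invariant tracial state by setting
\begin{equation} \label{eq:average}
\sigma(a) = \mu\big(t \mapsto \tau(\alpha_t^{-1}(a))\big).
\end{equation}
We show in this note that the same formula proves the main result of R\o rdam's paper \cite{Ror} on invariant \emph{unbounded} traces.

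That result concerns groups with the fixed-point property for cones, a notion due to Monod, \cite{Mon}, and it comes in two forms. By \cite[Theorem 3.12]{Ror}, these are exactly the groups for which a positive element is normalized by an invariant trace as soon as some trace is non-zero and bounded on its orbit. By \cite[Theorem 3.9]{Ror}, under a compactness assumption on the action, such a group fixes a non-zero densely defined lower semi-continuous trace as soon as one such trace has a bounded orbit.

The only earlier proof known to us is R\o rdam's. He regards the linear traces on a fixed ideal as a cone in a locally convex space. He shows that this cone is proper and weakly complete, that the action on it is of cobounded type and locally bounded, and that a non-zero fixed point cannot vanish on the given element. This takes up items 2.3--2.5, 2.7, 3.1--3.4 and 3.6--3.8 of \cite{Ror}.

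The simplification comes from not fixing a domain in advance. If $\tau$ and $\mu$ are both allowed to take the value $\infty$, then \eqref{eq:average} makes sense for every positive $a$, and it defines an invariant trace with no boundedness or domination to check. One chooses $\mu$ so that $\sigma$ takes the value $1$ on the given element. The domain of $\sigma$ is then automatically large enough, being an invariant ideal that contains this element. The second form of the theorem is a special case of the first.

The functionals $\mu$ are Monod's invariant integrals, and integration along an orbit is also the device by which he proves that they characterize his class of groups, \cite[Section 3]{Mon}. R\o rdam quotes that characterization for the converse half of his Theorem 3.12. We use it in both directions, and we include Monod's short proof of it. We also prove the facts about lower semi-continuity and crossed products that are quoted in \cite{Ror}. The argument thus starts from the definitions and relies only on textbook material.

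Section~\ref{sec:traces} collects the standard facts about traces. Section~\ref{sec:main} contains the proofs of the two theorems and recovers their application to the Roe algebra. Section~\ref{sec:groups} is a supplement on which these proofs do not depend. There we answer the question, raised after Theorem 3.9 in \cite{Ror}, of which groups satisfy that theorem. They are the groups with the fixed-point property for cones, and an argument based on an idea of Lyons, \cite{Lyo}, shows that these are precisely the groups of subexponential growth. To our knowledge these two statements are new.

\section{Traces and their domains}
\label{sec:traces}

\noindent We use the terminology of \cite{Ror}, and the convention $0 \cdot \infty = 0$. A \emph{trace} on a \Cs{} $\cA$ is an additive homogeneous map $\tau \colon \cA^+ \to [0,\infty]$ with $\tau(x^*x) = \tau(xx^*)$ for all $x \in \cA$. The set of traces is denoted by $T^+(\cA)$.

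Ideals are two-sided and self-adjoint, but need not be closed. An ideal $\cJ$ is \emph{hereditary} if $0 \le a \le b \in \cJ$ implies $a \in \cJ$, and \emph{symmetric} if $x^*x \in \cJ$ implies $xx^* \in \cJ$. For an ideal with both properties, $T(\cJ,\cA)$ is the set of positive linear functionals $\tau$ on $\cJ$ such that $\tau(x^*x) = \tau(xx^*)$ whenever $x \in \cA$ and $x^*x \in \cJ$. Such a functional becomes a member of $T^+(\cA)$ when we \emph{extend it by $\infty$}, that is, give it the value $\infty$ on $\cA^+ \setminus \cJ$. The extension is additive because a sum of positive elements lies in $\cJ$ only if each summand does.

Throughout, $\alpha$ is an action of a discrete group $G$ on $\cA$. For $e \in \cA^+$, the smallest invariant symmetric hereditary ideal containing $e$ is denoted by $\cJ_\cA^G(e)$. The first lemma is classical, cf.\ \cite[6.1.2]{Dix}.

\begin{lemma} \label{lm:domain}
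Let $\tau \in T^+(\cA)$ and $P = \{a \in \cA^+ : \tau(a) < \infty\}$. Then $\cD(\tau) = \mathrm{span}(P)$ is a symmetric hereditary ideal, and $\tau|_P$ extends linearly to an element of $T(\cD(\tau),\cA)$. In particular, if $\tau$ is invariant and $\tau(e) < \infty$, then $\cJ_\cA^G(e) \subseteq \cD(\tau)$.
\end{lemma}

\begin{proof}
Being additive, $\tau$ is monotone. A positive element of $\cD(\tau)$ has the form $b-c \le b$ with $b,c \in P$, so $\cD(\tau) \cap \cA^+ = P$. It only remains to see that the self-adjoint space $\cD(\tau)$ is a right ideal. For $a \in P$ and $y$ in the unitization of $\cA$ we have $\tau(y^*ay) = \tau(a^{1/2}yy^*a^{1/2}) \le \|y\|^2\tau(a)$. Hence $4ax = \sum_{k=0}^3 i^k (x+i^k)^*a(x+i^k)$ lies in $\cD(\tau)$ for all $x \in \cA$.
\end{proof}

\noindent This is all that Theorem~\ref{thm:main} requires. The rest of the section serves the statements about lower semi-continuous traces.

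The \emph{Pedersen ideal} $\Ped(\cA)$ is the smallest dense ideal of $\cA$. It is hereditary, symmetric, invariant under automorphisms, and spanned by its positive elements. It contains all projections of $\cA$ and the square roots of its own positive elements. See \cite[Section 5.6]{Ped}. Put $\Tl(\cA) = T(\Ped(\cA),\cA)$. Let $\cA \rtimes G$ be the reduced crossed product, with canonical unitaries $u_t$ and conditional expectation $E \colon \cA \rtimes G \to \cA$. The next lemma is well known, cf.\ \cite[Section 5.6]{Ped} and \cite[Lemma 5.3]{RS}.

\begin{lemma} \label{lm:lsc}
Let $\sigma \in T^+(\cA)$ be invariant, and let $\cI$ be the closure of $\cD(\sigma)$. Then
$$\bar\sigma(a) = \sup\{\sigma(b) : b \in \Ped(\cI), \ 0 \le b \le a\}, \qquad a \in \cA^+,$$
is an invariant lower semi-continuous trace that agrees with $\sigma$ on $\Ped(\cI)^+$, and $\bar\sigma \circ E$ is a lower semi-continuous trace on $\cA \rtimes G$.
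\end{lemma}

\begin{proof}
Invariance and agreement with $\sigma$ are clear. Note that $\Ped(\cI) \subseteq \cD(\sigma)$, and that $\Ped(\cI)$ is an ideal of $\cA$, since $xb = (xb^{1/2})b^{1/2}$. Like any dense ideal of $\cI$, it contains an increasing approximate unit $(v_j)$ for $\cI$, \cite[1.7.2]{Dix}. The formula
$$\varphi_j(a) = \sigma(v_j^{1/2}av_j^{1/2}) = \sigma(a^{1/2}v_ja^{1/2}), \qquad a \in \cA^+,$$
defines an increasing net of bounded positive functionals with $\varphi_j \le \bar\sigma$. For $b \in \Ped(\cI)^+$,
$$0 \le \sigma(b) - \varphi_j(b) \le \|b^{1/4}(1-v_j)b^{1/4}\| \, \sigma(b^{1/2}) \to 0.$$
So $\bar\sigma = \sup_j \varphi_j$, which is additive, homogeneous and lower semi-continuous. It is a trace because $\varphi_j(x^*x) = \sigma(xv_jx^*) \le \bar\sigma(xx^*)$ for all $x \in \cA$.

For $x \in \cA \rtimes G$ with Fourier coefficients $x_t = E(xu_t^*)$, Parseval's identity gives the norm convergent expansions
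$$E(xx^*) = \sum_{t \in G} x_tx_t^*, \qquad E(x^*x) = \sum_{t \in G} \alpha_t^{-1}(x_t^*x_t).$$
By lower semi-continuity we may apply $\bar\sigma$ term by term, and the two results are equal because $\bar\sigma$ is an invariant trace.
\end{proof}

\section{Invariant traces from invariant integrals}
\label{sec:main}

\noindent Suppose that $G$ acts by continuous linear maps on a real Hausdorff locally convex space $X$, and preserves a weakly complete convex cone $C$ with $C \cap (-C) = \{0\}$. The action is \emph{locally bounded} if some non-zero $x \in C$ has a bounded orbit. It is \emph{of cobounded type} if there is $\varphi \in X'$ such that each $\psi \in X'$ satisfies
\begin{equation} \label{eq:cobounded}
|\psi(y)| \le \varphi(t_1y) + \cdots + \varphi(t_ny), \qquad y \in C,
\end{equation}
for some $t_1, \dots, t_n \in G$. The group has the \emph{fixed-point property for cones} if each such action that is locally bounded and of cobounded type fixes a non-zero point of $C$.

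By an \emph{invariant integral} we mean an additive homogeneous map $\mu \colon [0,\infty]^G \to [0,\infty]$ that is invariant under the translations $(s.g)(t) = g(s^{-1}t)$. It \emph{normalizes} $f$ if $\mu(f) = 1$. Apart from allowing the value $\infty$, the following statement and its proof are Monod's, \cite[Theorem 7 and Section 3]{Mon}.

\begin{proposition}[Monod] \label{prop:Monod}
A group $G$ has the fixed-point property for cones if and only if each non-zero $f \in \ell^\infty(G)^+$ is normalized by an invariant integral.
\end{proposition}

\begin{proof}
Let $V_f$ be the space of real functions $g$ on $G$ such that $|g|$ is dominated by a finite sum of translates of $f$.

``Only if''. Let $X$ be the algebraic dual of $V_f$ with the topology of pointwise convergence, so that $X' = V_f$ and $X$ is weakly complete. The positive functionals form a closed proper cone $C$. Condition \eqref{eq:cobounded} holds with $\varphi = f$ by the definition of $V_f$, and evaluation at a point where $f > 0$ has a bounded orbit. So $C$ contains a fixed point $\mu \ne 0$, and $\mu(f) > 0$ by \eqref{eq:cobounded}. Rescale $\mu$, and extend it by $\infty$ from $V_f^+$ to $[0,\infty]^G$.

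``If''. Given $X$, $C$, $x$ and $\varphi$ as above, put $\hat\psi(t) = \psi(tx)$ for $\psi \in X'$, and let $f = |\hat\varphi|$. Then $f$ is bounded, and each $\hat\psi$ lies in $V_f$ by \eqref{eq:cobounded}; in particular $f \ne 0$. An invariant integral $\mu$ normalizing $f$ is finite on $V_f^+$, so it extends linearly to $V_f$. Now $z(\psi) = \mu(\hat\psi)$ defines an invariant element $z$ of the algebraic dual of $X'$, and $z \ne 0$ by \eqref{eq:cobounded} with $\psi = \varphi$. Being weakly complete, $C$ is closed in this dual for the topology of pointwise convergence. Since $z(\psi) \ge 0$ whenever $\psi \ge 0$ on $C$, the Hahn--Banach theorem gives $z \in C$.
\end{proof}

\begin{theorem}[R\o rdam, {\cite[Theorem 3.12]{Ror}}] \label{thm:main}
For a group $G$, the statements below are equivalent. In {\rm(ii)} and {\rm(iii)}, $\alpha$ ranges over all actions of $G$ on \Cs s $\cA$, and $e$ ranges over $\cA^+$.
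\begin{enumerate}
\item The fixed-point property for cones holds for $G$.
\item If some non-zero $\tau \in T(\cJ_\cA^G(e),\cA)$ is bounded on the orbit of $e$, then $\sigma(e) = 1$ for some invariant $\sigma \in T(\cJ_\cA^G(e),\cA)$.
\item If some $\tau \in T^+(\cA)$ satisfies $0 < \sup_{t \in G} \tau(\alpha_t(e)) < \infty$, then $\sigma(e) = 1$ for some invariant $\sigma \in T^+(\cA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\tau \in T^+(\cA)$ and $a \in \cA^+$, define $\hat a \in [0,\infty]^G$ by $\hat a(t) = \tau(\alpha_t^{-1}(a))$. The map $a \mapsto \hat a$ is additive and homogeneous, it agrees on $x^*x$ and $xx^*$, and it sends $\alpha_s(a)$ to $s.\hat a$. Therefore
\begin{equation} \label{eq:key}
a \mapsto \mu(\hat a) \ \text{ is an invariant trace, for every invariant integral } \mu.
\end{equation}

(i) $\Rightarrow$ (iii). The hypothesis says that $\hat e$ is non-zero and bounded. Apply \eqref{eq:key} to an invariant integral normalizing $\hat e$, which exists by Proposition~\ref{prop:Monod}.

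(iii) $\Rightarrow$ (ii). Extend $\tau$ by $\infty$. If $\hat e \ne 0$, then (iii) gives an invariant trace $\sigma$ with $\sigma(e) = 1$, and $\sigma$ restricts to $\cJ_\cA^G(e)$ by Lemma~\ref{lm:domain}. To exclude $\hat e = 0$, apply \eqref{eq:key} to the invariant integral that is $\infty$ on every non-zero function. If $\hat e = 0$, the resulting trace is finite at $e$, so Lemma~\ref{lm:domain} gives $\cJ_\cA^G(e) \subseteq \mathrm{span}\{a \in \cA^+ : \hat a = 0\}$. This forces $\tau = 0$ on $\cJ_\cA^G(e)$.

(ii) $\Rightarrow$ (i). Let $0 \ne f \in \ell^\infty(G)^+$. Apply (ii) with $\cA = \ell^\infty(G)$, $e = f$, and $\tau$ the evaluation at a point where $f > 0$. Extended by $\infty$ to $[0,\infty]^G$, the trace $\sigma$ is an invariant integral normalizing $f$. Now use Proposition~\ref{prop:Monod}.
\end{proof}

\noindent The algebra $\cA$ is called \emph{$G$-compact} if it belongs to every upward directed family of closed invariant ideals whose union is dense in $\cA$. A trace in $\Tl(\cA)$ is \emph{locally bounded} if it is bounded on the orbit of each element of $\Ped(\cA)$.

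\begin{theorem}[R\o rdam, {\cite[Theorem 3.9]{Ror}}] \label{thm:dense}
Suppose that $G$ has the fixed-point property for cones and that $\cA$ is $G$-compact. Then $\Tl(\cA)$ contains a non-zero invariant trace if and only if it contains a non-zero locally bounded one. Any such invariant trace is lower semi-continuous, and its existence implies that $\Tl(\cA \rtimes G) \ne \{0\}$.
\end{theorem}

\begin{proof}
The closures of the ideals $\cJ_\cA^G(e)$, for $e \in \Ped(\cA)^+$, form an upward directed family with dense union. So $\cJ_\cA^G(e)$ is dense for some such $e$, and then $\cJ_\cA^G(e) = \Ped(\cA)$ by the minimality of each of these two ideals. The ``if'' part is now Theorem~\ref{thm:main}~(ii), and ``only if'' is trivial.

Let $\sigma \in \Tl(\cA)$ be non-zero and invariant. By Lemma~\ref{lm:lsc}, with $\cI = \cA$, it is the restriction of a lower semi-continuous trace $\rho$ on $\cA \rtimes G$. The ideal $\cD(\rho)$ contains $\Ped(\cA)$, so it is dense and contains $\Ped(\cA \rtimes G)$. Being lower semi-continuous and non-zero, $\rho$ does not vanish on the dense subset $\Ped(\cA \rtimes G)^+$ of the positive cone.
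\end{proof}

\noindent The existence statement of \cite[Corollary 3.13]{Ror} and its application to the Roe algebra, \cite[Theorem 5.8]{Ror}, follow at once.

\begin{corollary} \label{cor:projection}
Suppose that $G$ has the fixed-point property for cones, and let $p \in \cA$ be a projection with $0 < \sup_{t \in G} \tau(\alpha_t(p)) < \infty$ for some trace $\tau$. Then $p$ is normalized by an invariant lower semi-continuous trace on $\cA$, and by a lower semi-continuous trace on $\cA \rtimes G$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lm:lsc} to the trace given by Theorem~\ref{thm:main}~(iii). The projection $p$ belongs to $\cI$, and hence to $\Ped(\cI)$.
\end{proof}

\begin{example}
Let $W_n$ be the ball of radius $n$ for a proper length function on $G$, and let $\cK$ be the compact operators. For a non-zero projection $p \in \ell^\infty(G,\cK)$ put $d_n = \max_{t \in W_n} \Tr(p(t))$, and assume that $\liminf_n d_{n+m}/d_n = 1$ for all $m$. For each $m$ choose $n$ with $0 < d_{n+m} \le 2d_n$, and then $t_m \in W_n$ with $\Tr(p(t_m)) = d_n$. Much as in \cite[Lemma 5.7]{Ror}, take a free ultrafilter $\omega$ and define a trace by $\tau(a) = \lim_\omega \Tr(a(t_m))/\Tr(p(t_m))$. Then $\tau(p) = 1$, and $\tau(s.p) \le 2$ for all $s \in G$. So if $G$ has the fixed-point property for cones, then $p$ is normalized by a lower semi-continuous trace on the Roe algebra $\ell^\infty(G,\cK) \rtimes G$.
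\end{example}

\section{The groups for which the theorems hold}
\label{sec:groups}

\noindent It is left open in \cite{Ror} whether Theorem~\ref{thm:dense} and Corollary~\ref{cor:projection} characterize the fixed-point property for cones. The proof above suggests what to do: one should realize an arbitrary bounded positive function as $\hat p$ for a projection $p$.

\begin{proposition} \label{prop:converse}
Suppose that $G$ does not have the fixed-point property for cones. Then there are a $G$-compact \Cs{} $\cA$, a projection $p \in \cA$, and a locally bounded $\tau \in \Tl(\cA)$ with $\tau(p) > 0$, such that no invariant trace on $\cA$ normalizes $p$, and $\Tl(\cA)$ contains no non-zero invariant trace.
\end{proposition}

\begin{proof}
Choose a non-zero $f \in \ell^\infty(G)^+$ that no invariant integral normalizes. Let $(\cM,\Tr)$ be a II$_\infty$ factor with separable predual, and let $G$ act on $\cB = \ell^\infty(G,\cM)$ by translation. For each $g \in [0,\infty]^G$ there is a projection $p_g \in \cB$ with $\Tr(p_g(t)) = g(t)$ for all $t$, and it is unique up to Murray--von Neumann equivalence. Thus $s.p_g \sim p_{s.g}$. Moreover, $p_g$ and $p_h$ can be chosen orthogonal, and then $p_g + p_h \sim p_{g+h}$. So if $\sigma \in T^+(\cB)$ is invariant, then $g \mapsto \sigma(p_g)$ is invariant and additive. It is therefore monotone and homogeneous, that is, an invariant integral. With $p = p_f$ we conclude that $\sigma(p) \in \{0,\infty\}$.

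Let $\cA$ be the closed invariant ideal of $\cB$ generated by $p$. Invariant traces on $\cA$ extend by $\infty$ to $\cB$, so they too take the value $0$ or $\infty$ at $p$. A closed ideal at distance less than $1$ from $p$ contains $p$, so $\cA$ is $G$-compact. The elements $x(t.p)y$, with $x,y \in \cA$ and $t \in G$, span a dense ideal of $\cA$ contained in $\Ped(\cA)$, so they span $\Ped(\cA)$. An invariant trace in $\Tl(\cA)$ is finite at $p$, so it vanishes at each $t.p$, and hence at each $x(t.p)y$ by the Cauchy--Schwarz inequality and the trace property.

Finally, choose $t_0$ with $f(t_0) > 0$. The formula $\tau(a) = \Tr(a(t_0))$ defines a trace in $\Tl(\cA)$ with $\tau(p) > 0$, and $|\tau|$ is at most $\|x\| \|y\| \|f\|_\infty$ on the orbit of $x(t.p)y$.
\end{proof}

\noindent A group has \emph{subexponential growth} if $|S^n|^{1/n} \to 1$ for each non-empty finite subset $S$. The function in the next proof is a rescaled flow on a geodesic spanning tree of a Cayley graph. The idea of detecting the growth rate by such flows is due to Lyons, \cite{Lyo}, who builds on work of Furstenberg, \cite{Fur}. The limiting procedure is the one used by Patterson, \cite{Pat}. An unbounded function along a single geodesic plays a similar role in \cite[Lemma 5.11]{Ror}.

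\begin{proposition} \label{prop:growth}
Each group with the fixed-point property for cones has subexponential growth.
\end{proposition}

\begin{proof}
Suppose that a finite symmetric set $S \subseteq G$ generates a subgroup $H$ of exponential growth. Let $|\cdot|$ be the word length on $H$, and let $a_n$ be the number of elements of length $n$. As $a_{m+n} \le a_ma_n$, the number $\lambda = \lim_n a_n^{1/n} > 1$ satisfies $a_n \ge \lambda^n$ for all $n$. Hence $Z(r) = \sum_{n \ge 0} a_nr^n$ is finite for $0 < r < 1/\lambda$, and it tends to $\infty$ as $r \uparrow 1/\lambda$.

For each $y \in H \setminus \{1\}$ choose $s_y \in S$ with $|s_y^{-1}y| = |y|-1$, and call $y$ a \emph{child} of $s_y^{-1}y$. Let $N_n(x)$ be the number of descendants of $x \in H$ in the $n$th generation, with $N_0(x) = 1$. Each such descendant has the form $wx$ with $|w| = n$, so $N_n(x) \le a_n = N_n(1)$. The functions $f_r(x) = Z(r)^{-1}\sum_{n \ge 0} N_n(x)r^n$ therefore satisfy
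$$0 \le f_r \le 1, \qquad f_r(1) = 1, \qquad f_r(x) = Z(r)^{-1} + r \sum_{y \text{ child of } x} f_r(y).$$
Let $f$ be a pointwise limit of $f_r$ along a sequence $r \uparrow 1/\lambda$, extended by zero to $G$. Then $f$ is bounded and non-zero, and $\lambda f(x) = \sum_{y \text{ child of } x} f(y)$ for $x \in H$.

For $s \in S$, let $g_s$ agree with $f$ on $\{y \in H \setminus \{1\} : s_y = s\}$ and vanish elsewhere. Then
$$\sum_{s \in S} g_s \le f, \qquad \sum_{s \in S} s^{-1}.g_s = \lambda f.$$
So $\lambda\mu(f) \le \mu(f)$ for every invariant integral $\mu$, which rules out $\mu(f) = 1$. By Proposition~\ref{prop:Monod}, $G$ does not have the fixed-point property for cones.
\end{proof}

\begin{theorem} \label{thm:groups}
For a group $G$, the statements below are equivalent.
\begin{enumerate}
\item The fixed-point property for cones holds for $G$.
\item The conclusion of Theorem~\ref{thm:dense} holds for all $G$-compact \Cs s.
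\item The conclusion of Corollary~\ref{cor:projection} holds for all actions of $G$ and all projections as in that corollary.
\item $G$ has subexponential growth.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dense}, Corollary~\ref{cor:projection} and Proposition~\ref{prop:converse} show that (i), (ii) and (iii) are equivalent. Proposition~\ref{prop:growth} gives (i) $\Rightarrow$ (iv). The implication (iv) $\Rightarrow$ (i) is contained in \cite[Theorem 8]{Mon}; the existence of invariant integrals for these groups goes back to Jenkins, \cite{Jen}.
\end{proof}

\noindent The function $f$ in Proposition~\ref{prop:growth} need not be an indicator function. The argument therefore does not decide Rosenblatt's question, \cite{Ros}, whether a supramenable group can have exponential growth.

\end{document}
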